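# Walks in a Poisson–Delaunay Triangulation of Any Dimension: a Memoryless Pivot Rule and a Lower Bound for All Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the simplices needed to walk between two points in the Delaunay triangulation of a Poisson process on $\mathbb R^d$ or $\mathbb S^d$. On the sphere, this is the number of pivots of the simplex method in Borgwardt's model. We determine the exact asymptotic cost of a memoryless rule, which crosses a facet with probability proportional to its reduced cost. Per unit of distance, measured in the typical spacing of the points, this cost is an explicit constant $\kappa_d\sim d^2/\pi$, equal to that of the straight walk. We also prove that all visibility walks have the optimal order $n^{1/d}$ in every dimension. Finally, no walk costs less than $c\,d^{3/2}/\sqrt{\log d}$ per unit of distance. This improves the known lower bound on the diameter of random polytopes by a factor of order $\sqrt{d/\log d}$.

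## 1 Introduction

Let $d\ge2$ and let $M$ be $\mathbb R^d$ or the unit sphere $\mathbb S^d\subset\mathbb R^{d+1}$. Let $X_n$ be a Poisson point process of intensity $n$ on $M$. Its Delaunay triangulation consists of the simplices whose open circumscribed ball contains no point of $X_n$. A *walk* $W$ is a sequence of simplices in which consecutive ones share a facet, and $\operatorname{Card}(W)$ is its number of steps. A walk from $s$ to $t$ goes from the simplex containing $s$ to the simplex containing $t$.

Put $\hat x=(x,1)$ for $x\in\mathbb R^d$ and $\hat x=x$ for $x\in\mathbb S^d$. For a simplex with vertices $x_0,\dots,x_d$, write
$$\hat t=\lambda_0\hat x_0+\dots+\lambda_d\hat x_d .$$
The simplex contains $t$ when all $\lambda_i\ge0$. Two strategies for reaching $t$ are classical [8]. The *straight walk* visits the simplices met by the segment $[s,t]$. A *visibility walk* repeatedly picks an index $i$ with $\lambda_i<0$ and crosses the facet opposite to $x_i$.

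Visibility walks are widely used for point location because they only look at the current simplex. They are harder to analyse, since their route is not known in advance. In the plane, Chenavier and Devillers [5] showed that the straight walk takes about $\frac{64}{3\pi^2}\sqrt n$ steps per unit length. They also used lattice animals to bound the length of all Delaunay paths from below. Devillers and Hemsley [7] proved that every planar visibility walk takes $O(\sqrt n)$ steps. We know of no such bound for $d\ge3$, and of no exact constant for a visibility walk.

The same questions arise in linear programming. For $M=\mathbb S^d$, the Delaunay simplices correspond to the vertices of
$$P_n=\{z\in\mathbb R^{d+1}:\ \langle x,z\rangle\le1\text{ for all }x\in X_n\}.$$
This is Borgwardt's model with a Poisson number of constraints, whose mean we call $m$. The simplex containing $t$ is the optimal basis for the objective $\langle t,z\rangle$, and the numbers $-\lambda_i$ are the reduced costs. Visibility walks are exactly the runs of the simplex method, and the straight walk is the shadow-vertex rule.

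Borgwardt [4] showed that the shadow-vertex rule makes on the order of $d^2m^{1/d}$ pivots as $m\to\infty$. As far as we know, the bounds polynomial in $d$ in this model, and in the smoothed model [2, 15], have all been obtained for rules of this parametric kind. Bonnet, Dadush, Grupel, Huiberts and Livshyts [3] proved that, for $m\ge2^{\Omega(d)}$, the diameter of $P_n$ lies between $\Omega(d\,m^{1/d})$ and $O(d^2m^{1/d}+d^54^d)$.

**Contributions.** The *proportional walk* $PW$ is the visibility walk that picks $i$ with probability proportional to $\max(-\lambda_i,0)$. It is a randomized version of Dantzig's largest-coefficient rule. It remembers neither the starting point nor any earlier step.

Let $\rho$ be the radius of a ball that contains one point of $X_n$ on average. Thus $1/\rho\sim(n\omega_d)^{1/d}$, where $\omega_d$ is the volume of the unit ball. Let $\xi$ and $\eta$ be the first coordinates of independent uniform points of $\mathbb S^{d-1}$ and $\mathbb S^{d^2-1}$, and set
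$$\kappa_d=\frac{d^3}{2}\,\frac{\Gamma(d+1-1/d)}{d!}\;\mathbb E|\xi|\;\mathbb E|\xi-\eta| .$$

**Theorem 1.** *Let $s,t\in M$ be distinct and not antipodal. As $n\to\infty$, the proportional walk from $s$ to $t$ satisfies*
$$\rho\operatorname{Card}(PW)\longrightarrow\kappa_d\operatorname{dist}(s,t)\qquad\text{in }L^1 .$$
*The constant $\kappa_d$ is that of the straight walk, and $\kappa_d\sim d^2/\pi$ as $d\to\infty$.*

The cost per unit length is therefore asymptotic to $\frac{64}{3\pi^2}\sqrt n$ in the plane, and to about $4.04\,n^{1/3}$ in space. On the sphere, the theorem reads as follows.

**Corollary 2.** *Start the simplex method on $P_n$ at the optimum of one objective, and optimize a second objective at angle $\theta\in(0,\pi)$ from the first. With the proportional rule, the expected number of pivots is $(\kappa'_d+o(1))\,\theta\,m^{1/d}$ as $m\to\infty$, where $\kappa'_d=\kappa_d(\omega_d/|\mathbb S^d|)^{1/d}\sim d^2/\pi$.*

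If the dependence on $d$ is ignored, the choice of rule does not matter. The next statement, which we need for Theorem 1, carries the result of [7] to all dimensions.

**Theorem 3.** *Let $s,t$ be as in Theorem 1, and let $LW$ be the longest visibility walk from $s$ to $t$. Then $\mathbb E[\operatorname{Card}(LW)^2]=O(n^{2/d})$.*

Our last theorem applies to all walks, including those chosen with full knowledge of the triangulation.

**Theorem 4.** *There is an absolute constant $d_0$ with the following property. If $d\ge d_0$ and $\operatorname{dist}(s,t)\ge10^4\rho$, then with probability at least $1-d^{-d}$, every walk $W$ from $s$ to $t$ satisfies*
$$\operatorname{Card}(W)\ge\frac{d^{3/2}}{5000\sqrt{\log d}}\cdot\frac{\operatorname{dist}(s,t)}{\rho}.$$

**Corollary 5.** *There are absolute constants $c,C>0$ such that, for $m\ge C^d$, the diameter of $P_n$ is at least $c\,d^{3/2}(\log d)^{-1/2}m^{1/d}$ with probability tending to one as $d\to\infty$.*

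So no pivot rule has a cost linear in the dimension, and the proportional rule is within a factor $O(\sqrt{d\log d})$ of the shortest walk. We do not close this remaining gap.

**Outline.** Section 2 reduces both geometries to one Euclidean picture. Section 3 computes $\kappa_d$ and studies a stationary version of the proportional walk. Section 4 proves Theorem 3 with lattice animals. Section 5, the main part of the paper, proves Theorem 1. Section 6 proves Theorem 4 and can be read independently.

## 2 Preliminaries

**Notation.** For a Euclidean simplex $\sigma$, let $B(\sigma)$ be its closed circumscribed ball, with center $c(\sigma)$ and radius $R(\sigma)$. A ball is *empty* if its interior contains no point of the process. In Sections 2–5, $n$ is large and the constants $c,C$ depend only on $d,s,t$, unless other arguments are shown.

On the sphere, the triangulation is defined only when $X_n$ lies in no hemisphere. This fails with probability exponentially small in $n$, and then we set all cardinalities to zero.

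**A common chart.** If $M=\mathbb R^d$, put $t$ at the origin and let $f=g=1$. If $M=\mathbb S^d$, project stereographically from $-t$, so that $x\in\mathbb R^d$ represents
$$\hat x=\frac{(2x,\,1-|x|^2)}{1+|x|^2},$$
and let $g(x)=1+|x|^2$ and $f=2/g$. In both cases $t=0$, the length element of $M$ is $f(x)|dx|$, and $X_n$ has intensity $nf^d$. The law of $X_n$ is invariant under rotations about $0$.

Let $\mathcal G$ be the event that every empty ball of $M$ meeting $\{|x|\le|s|+3\}$ is, in the chart, a Euclidean ball of radius at most $\sqrt\rho$. A union bound over a net gives
$$\mathbb P(\mathcal G^c)\le C\exp(-c\rho^{-d/2}).$$
On $\mathcal G$, the Delaunay simplices of $M$ in this region have the same vertex sets as the Euclidean Delaunay simplices of the chart, and we work with the latter.

For such a simplex $\sigma$, let $\beta_0,\dots,\beta_d$ be the barycentric coordinates of $0$, and put
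$$\Pi(\sigma)=|c(\sigma)|^2-R(\sigma)^2=-\sum_i\beta_i|x_i|^2,\qquad h(\sigma)=\sqrt{\max(\Pi(\sigma),0)} .$$
Since $|c(\sigma)|-R(\sigma)\le h(\sigma)\le|c(\sigma)|$, we have
$$\big||x|-h(\sigma)\big|\le2R(\sigma)\qquad\text{for }x\in B(\sigma). \tag{1}$$

In $\mathbb R^d$ we have $\lambda_i=\beta_i$. On the sphere, substitution gives $\lambda_i=g(x_i)\beta_i/(1+\Pi(\sigma))$, and the denominator is positive on $\mathcal G$. In both cases, therefore, a visibility walk crosses facets with $\beta_i<0$, and the proportional walk weights them by $g(x_i)|\beta_i|$.

Suppose that a visibility walk goes from $\sigma$ to $\sigma'$ through a facet with vertex $x$. Both circumscribed spheres pass through $x$, and $c(\sigma')-c(\sigma)$ is a positive multiple of the outer normal of the facet. Hence
$$\Pi(\sigma)-\Pi(\sigma')=2\langle c(\sigma)-c(\sigma'),x\rangle>0. \tag{2}$$
This is the usual acyclicity argument [9]. On $\mathcal G$, a visibility walk from $s$ thus stays in $\{|x|\le|s|+1\}$, never repeats a simplex, and ends at the simplex containing $t$.

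**Slivnyak–Mecke and Blaschke–Petkantschin formulas.** Let $Y$ be a Poisson process of intensity $1/\omega_d$ on $\mathbb R^d$. Let $U_0,\dots,U_d$ be independent uniform points of $\mathbb S^{d-1}$, spanning a simplex of volume $\Delta$. For a symmetric, translation-invariant function $\psi\ge0$, these two formulas [14] give
$$\mathbb E\sum_{\sigma:\,c(\sigma)\in[0,1]^d}\psi(\sigma)=a_d\int_0^\infty r^{d^2-1}e^{-r^d}\,\mathbb E\big[\Delta\,\psi(rU_0,\dots,rU_d)\big]\,dr. \tag{3}$$
The sum is over the Delaunay simplices of $Y$, and $a_d$ depends only on $d$.

We also use a consequence of the affine version of the formula, due to Miles [13]. Let $F$ be the simplex spanned by $U_1,\dots,U_d$, let $|F|$ be its $(d-1)$-volume, and let $p$ be the signed distance of its hyperplane from the origin, with a random orientation. Then $p$ has density proportional to $(1-p^2)^{(d^2-2d-1)/2}$, and $|F|/(1-p^2)^{(d-1)/2}$ is independent of $p$.

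## 3 Size of the Straight Walk

Fix a unit vector $u$. For a simplex or a facet of the triangulation of $Y$, let $w(\cdot)$ be the $(d-1)$-volume of its projection on $u^\perp$.

**Proposition 6.** *A line crosses on average $\kappa_d$ facets of the Delaunay triangulation of $Y$ per unit length. Moreover $\kappa_d\sim d^2/\pi$.*

**Proof.** By stationarity and Fubini's theorem, this mean number is
$$\kappa=\mathbb E\sum_{c(\sigma)\in[0,1]^d}w(\sigma).$$
By isotropy we may average over $u$. This replaces $w(\sigma)$ by $\frac12\mathbb E|\xi|$ times the surface area of $\sigma$. Apply (3) to this function and to the volume, whose sum has mean $1$. Dividing the two identities gives
$$\kappa=\frac{\Gamma(d+1-1/d)}{\Gamma(d+1)}\cdot\frac{d+1}2\,\mathbb E|\xi|\cdot\frac{\mathbb E[\Delta|F|]}{\mathbb E[\Delta^2]} .$$

We have $\Delta=|F|\,|\xi-p|/d$, where $\xi$ is the component of $U_0$ normal to $F$. It is independent of $(|F|,p)$. Under the law weighted by $|F|^2$, the density of $p$ is proportional to $(1-p^2)^{(d^2-3)/2}$, so $p$ has the law of $\eta$. Therefore
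$$\frac{\mathbb E[\Delta|F|]}{\mathbb E[\Delta^2]}=d\,\frac{\mathbb E|\xi-\eta|}{\mathbb E(\xi-\eta)^2}=\frac{d^3}{d+1}\,\mathbb E|\xi-\eta| ,$$
and $\kappa=\kappa_d$. As $d\to\infty$, both $\mathbb E|\xi|$ and $\mathbb E|\xi-\eta|$ are equivalent to $\sqrt{2/(\pi d)}$, and the ratio of Gamma functions tends to $1$. $\square$

For $d=2$ we have $\mathbb E|\xi|=2/\pi$ and $\mathbb E|\xi-\eta|=64/(9\pi^2)$, which recovers the constant of [5].

Now let the target be at infinity in direction $u$. The *exit facets* of a simplex are those whose outer normal has a positive scalar product with $u$, and the others are its *entrance facets*. Each of the two families has total weight $w(\sigma)$. Consider the Markov chain $(\sigma_j)$ that leaves $\sigma$ through an exit facet $F$ with probability $w(F)/w(\sigma)$. Start it from the probability measure $\mathbb Q$ on rooted configurations defined by
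$$\mathbb E_{\mathbb Q}[\phi]=\frac1{\kappa_d}\,\mathbb E\sum_{c(\sigma)\in[0,1]^d}w(\sigma)\,\phi\big(Y-c(\sigma)\big).$$

**Proposition 7.** *As $k\to\infty$,*
$$e_k:=\mathbb E_{\mathbb Q}\Big|\langle c(\sigma_k)-c(\sigma_0),u\rangle-\frac k{\kappa_d}\Big|=o(k).$$

**Proof.** We follow the environment seen from the walker, as in Kozlov [10]. Send mass $w(F)$ through each facet in direction $u$. Every simplex $\sigma$ sends and receives $w(\sigma)$. The mass transport principle then shows that $\mathbb Q$ is stationary for the chain $Y-c(\sigma_j)$.

This chain is ergodic. Indeed, let $\phi$ be bounded and invariant under the transition kernel. By stationarity, the increment of $\phi$ along the first step has second moment zero. Almost surely all facets have $w(F)>0$, so $\phi$ takes the same value at adjacent simplices, and hence at all simplices. It is thus a translation-invariant function of $Y$, so it is almost surely constant.

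The increments $\langle c(\sigma')-c(\sigma),u\rangle$ across exit facets are positive. By Fubini's theorem, $\kappa_d\,\mathbb E_{\mathbb Q}\langle c(\sigma_1)-c(\sigma_0),u\rangle$ is the mean sum of these increments, per unit length, along a line parallel to $u$. Along a segment of length $\ell$ the sum telescopes to $\ell$, up to the circumradii at its two ends. So the mean increment under $\mathbb Q$ is $1/\kappa_d$, and the ergodic theorem finishes the proof. $\square$

## 4 Size of All Visibility Walks

As in [7], we show that a typical box forces a definite amount of progress, and that a walk cannot avoid typical boxes.

### 4.1 Animals

An *animal* is a finite subset of $\mathbb Z^d$ that is connected for $\ell^\infty$-adjacency. At most $C^k$ animals of size $k$ contain a given site. A field is *$b$-dependent* if its values at any set of sites with mutual distances greater than $b$ are independent.

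The next lemma is a form of the linear growth of greedy lattice animals [6, 12]. Its proof by order statistics follows a lemma on random arrays in [1].

**Lemma 8.** *Let $b\ge1$, and let $(Y_z)$ be a nonnegative $b$-dependent field with $\|Y_z\|_{L^{4d}}\le1$. The maximum of $\sum_{z\in A}Y_z$, over animals $A$ of size at most $k$ containing a given site, has $L^2$ norm at most $Cb^dk$.*

**Proof.** Split $\mathbb Z^d$ into $(b+1)^d$ classes of independent sites, and treat one class at a time. Let $M_a$ be the maximum over $A$ of the $a$-th largest value in $A$ in this class.

An animal is covered by a tour of length at most $2k$ from the given site. Any $a$ of its sites can therefore be listed so that the successive displacements have total length at most $2k$. There are at most $(Ck/a)^{da}$ such lists. By independence and Markov's inequality,
$$\mathbb P(M_a>y)\le\big((Ck/a)^{1/4}/y\big)^{4da}.$$
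Hence $\|M_a\|_{L^2}\le C(k/a)^{1/4}$, and the sum over $a\le k$ is at most $Ck$. $\square$

### 4.2 Pieces of walks

Let $x\in\{s,t\}$ and $\ell\ge1$. An *$\ell$-piece at $x$* is a run of consecutive simplices in a visibility walk from $s$, such that one of their balls contains $x$ and $h$ decreases by at most $\ell\rho$ along the run.

**Lemma 9.** *There is a random variable $Z$ with $\|Z\|_{L^2}\le C\ell$ such that the following holds on $\mathcal G$, outside an event of probability $Ce^{-\ell}$. The balls of every $\ell$-piece at $x$ lie within distance $C\ell\rho$ of $x$, and*
$$\sum_{\sigma\text{ in the piece}}\big(1+R(\sigma)/\rho\big)\le Z .$$

**Proof.** Tile $\{|y|\le|s|+2\}$ by boxes of side $K_0\rho$. In this region the intensity lies between $c\rho^{-d}$ and $C\rho^{-d}$. Let $z_Q$ be the center of the box $Q$, and choose the tiling so that no center is $0$. Call $Q$ *good* if:

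1. no empty ball of radius $K_0\rho/10$ has its center within $K_0\rho$ of $Q$;
2. whenever $B(\sigma)$ meets $Q$ and $\sigma'$ is adjacent to $\sigma$, we have $|\langle c(\sigma)-c(\sigma'),z_Q\rangle|\ge\alpha\rho|z_Q|$.

Under condition 1, all simplices in condition 2 have circumradius less than $K_0\rho/10$. So the good boxes form a $6$-dependent field.

Condition 1 has probability close to $1$ when $K_0$ is large. For fixed $K_0$, the law of $X_n$ near $Q$ has bounded density with respect to a homogeneous Poisson process. In such a process, almost surely no Voronoi edge is orthogonal to a given direction. By isotropy, the probability that 1 holds and 2 fails tends to $0$ with $\alpha$, uniformly in $Q$ and $n$. We can thus make the probability $q$ of a bad box as small as we wish.

An animal of size $k$ with at least $k/2$ bad boxes contains at least $k/(2\cdot7^d)$ bad boxes whose states are independent. The probability that some such animal contains the box of $x$ is at most $(2C)^kq^{k/(2\cdot7^d)}$. We fix $K_0$ and $\alpha$ so that this is at most $e^{-k}$. Outside an event of probability $Ce^{-\ell}$, at least half of the boxes are good in every animal of size $k\ge\ell$ containing the box of $x$.

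Let $A$ be the animal of boxes met by the balls of an $\ell$-piece. Suppose that $B(\sigma)$ meets a good box $Q$ with $|z_Q|\ge C\rho$, and let $\sigma'$ follow $\sigma$. By (2),
$$\Pi(\sigma)-\Pi(\sigma')\ge2\alpha\rho|z_Q|-C\rho^2\ge\alpha\rho|z_Q| .$$
By (1), $h(\sigma)$ and $h(\sigma')$ lie in $(0,2|z_Q|]$. So this step decreases $h$ by at least $\alpha\rho/4$. A ball that meets a good box meets at most $2^d$ boxes, and only $O(1)$ boxes have $|z_Q|<C\rho$. Thus $A$ contains at most $C\ell$ good boxes, and $|A|\le C\ell$. This proves the first claim.

For the second claim, let $Y_Q^{(j)}$ be the sum of $1+R(\sigma)/\rho$ over the simplices whose ball meets $Q$ and satisfies
$$2^{j-1}K_0\rho<R(\sigma)\le\min(2^jK_0\rho,\sqrt\rho).$$
For $j=0$ we omit the lower bound. The field $Y^{(j)}$ is $C2^j$-dependent. Its value at $Q$ is at most $C2^j$ times the $(d+1)$-st power of the number of points within $2^{j+1}K_0\rho$ of $Q$. For $j\ge1$, it vanishes unless that neighborhood contains an empty ball of radius $2^{j-1}K_0\rho$. Hence
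$$\|Y_Q^{(j)}\|_{L^{4d}}\le C2^{Cj}\exp(-c2^{jd}).$$
Apply Lemma 8 to each $Y^{(j)}$ with $k=C\ell$, and let $Z$ be the sum over $j$ of the resulting maxima. $\square$

**Proof of Theorem 3.** On $\mathcal G$, a whole visibility walk is an $\ell$-piece at $s$ with $\ell=(|s|+1)/\rho$. Lemma 9 gives the bound outside an event of probability $Ce^{-c/\rho}$.

On that event we use the Cauchy–Schwarz inequality, because $\operatorname{Card}(LW)$ has a fourth moment polynomial in $n$. On the sphere, it is at most the number of $(d+1)$-tuples of points. In $\mathbb R^d$, by (2), it is at most the number of simplices whose ball meets $\{|x|\le|s|+R(\sigma_0)\}$, where $\sigma_0$ contains $s$. $\square$

## 5 Size of the Proportional Walk

Near any point other than $t$, the proportional walk looks like the chain of Section 3. This is not enough, because Proposition 7 describes that chain from a typical simplex, and the walk might concentrate on atypical ones. We rule this out in four steps.

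1. The transition probabilities come from a flow that is almost conserved at each simplex (Lemma 10).
2. Reversing time then bounds the probability of visiting a simplex by its outflow, up to a factor independent of $n$ (Lemma 11).
3. Under the outflow measure, the progress in $k$ steps is close to $k\rho/\kappa_d$ (Lemma 13).
4. We sum these progresses along the walk.

The correspondence between acyclic flows and random paths is classical [11]. Throughout the section we work on $\mathcal G$ and fix $0<\delta<|s|/2$.

### 5.1 An almost conserved flow

For a facet $F$ with vertices $y_1,\dots,y_d$, let
$$\Phi(F)=\frac{|\det(y_1,\dots,y_d)|}{g(y_1)\cdots g(y_d)} .$$
If $F_i$ is the facet of $\sigma$ opposite to $x_i$, then
$$\Phi(F_i)=A(\sigma)\,g(x_i)|\beta_i|,\qquad A(\sigma)=\frac{d!\operatorname{vol}(\sigma)}{g(x_0)\cdots g(x_d)} .$$
Let $\operatorname{Out}(\sigma)$ and $\operatorname{In}(\sigma)$ be the sums of $\Phi(F_i)$ over $\beta_i<0$ and over $\beta_i>0$. The proportional walk leaves $\sigma$ through a facet $F_i$ with $\beta_i<0$ with probability $\Phi(F_i)/\operatorname{Out}(\sigma)$. It can enter $\sigma$ only through a facet with $\beta_i>0$.

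**Lemma 10.** *If $\delta\le h(\sigma)\le|s|+1$, then $\operatorname{In}(\sigma)/\operatorname{Out}(\sigma)\le1+CR(\sigma)/\delta$.*

**Proof.** We have $\operatorname{In}(\sigma)-\operatorname{Out}(\sigma)=A(\sigma)\sum_i\beta_ig(x_i)$. The last sum is $1$ in $\mathbb R^d$ and $1-\Pi(\sigma)\le1$ on the sphere. Let $b=\sum_i\max(-\beta_i,0)$. Since $g\ge1$, we have $\operatorname{Out}(\sigma)\ge A(\sigma)b$, so the ratio is at most $1+1/b$.

From $0=x_0+\sum_i\beta_i(x_i-x_0)$ we get $|x_0|\le2R(\sigma)(1+2b)$. Since $|x_0|\ge\delta/2$ and $R(\sigma)\le\sqrt\rho$, this gives $b\ge c\delta/R(\sigma)$. $\square$

### 5.2 Probability of visiting a simplex

By rotation invariance, the law of $\operatorname{Card}(PW)$ is unchanged if $s$ is replaced by an independent uniform point of $S=\{x:|x|=|s|\}$. We make this replacement and write $\sigma_0,\sigma_1,\dots$ for the walk.

Given $K\ge1$, call a finite sequence of simplices *admissible* if:

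- all of them have $h\ge\delta$;
- the sum of their circumradii is at most $K$;
- at most $K$ of their balls meet $S$.

**Lemma 11.** *On $\mathcal G$, every simplex $\sigma$ satisfies*
$$\sum_{j\ge0}\mathbb P\big(\sigma_j=\sigma\text{ and }(\sigma_0,\dots,\sigma_j)\text{ is admissible}\ \big|\ X_n\big)\le C(\delta,K)\operatorname{Out}(\sigma).$$

**Proof.** Let $a(\tau)=\mathbb P(\sigma_0=\tau\mid X_n)$. It vanishes unless $B(\tau)$ meets $S$. We first show that $a(\tau)\le C\operatorname{Out}(\tau)$.

If $\sigma_0=\tau$, then $\hat s$ is a nonnegative combination of the lifted vertices of $\tau$. Its first $d$ coordinates show that the ray from $0$ through $s$ meets $\tau$. The first point of $\tau$ on this ray lies on a facet with $\beta_i<0$. Such a facet $F$ is at distance at least $|s|/2$ from $0$. Its solid angle seen from $0$ is therefore at most a constant times the volume of $\operatorname{conv}(0,F)$, and this is at most $C\Phi(F)$. Summing over these facets proves the bound on $a(\tau)$.

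Now let $(\tau_0,\dots,\tau_j)$ be an admissible sequence with $\tau_j=\sigma$, in which $\tau_i$ is entered through the facet $G_i$. The walk begins with this sequence with conditional probability
$$a(\tau_0)\prod_{i=1}^j\frac{\Phi(G_i)}{\operatorname{Out}(\tau_{i-1})}
=\frac{a(\tau_0)}{\operatorname{Out}(\tau_0)}\,\operatorname{Out}(\sigma)\;\prod_{i=1}^j\frac{\operatorname{In}(\tau_i)}{\operatorname{Out}(\tau_i)}\;\prod_{i=1}^j\frac{\Phi(G_i)}{\operatorname{In}(\tau_i)} .$$
On the right, the first ratio is at most $C$. By Lemma 10, the first product is at most $e^{CK/\delta}$.

The last product is the probability of the reversed sequence for a backward chain started at $\sigma$. This chain leaves $\tau$ through a facet $F_i$ with $\beta_i>0$ with probability $\Phi(F_i)/\operatorname{In}(\tau)$, and we stop it when it leaves $\{|x|\le|s|+2\}$.

It remains to sum the last product over admissible sequences with $a(\tau_0)>0$. Each such sequence stops the backward chain at one of its first $K$ visits to simplices whose ball meets $S$. The sum is therefore at most $K$. $\square$

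Let $J$ be the first index with $h(\sigma_J)<\delta$.

**Lemma 12.** *For every $\varepsilon>0$ there is $K$ such that, for large $n$, the sequence $(\sigma_0,\dots,\sigma_{J-1})$ is admissible with probability at least $1-\varepsilon$.*

**Proof.** We may fix $s$. Lemma 9 with $\ell=(|s|+1)/\rho$ shows that $\sum_jR(\sigma_j)$ is bounded in probability.

Suppose that $B(\sigma_j)$ meets $S$ and that $\ell\rho<h(\sigma_0)-h(\sigma_j)\le2\ell\rho$. By (1), one of $R(\sigma_0)$ and $R(\sigma_j)$ is at least $\ell\rho/4$. By Lemma 9, both balls lie within $C\ell\rho$ of $s$, except with probability $Ce^{-\ell}$. An empty ball of radius $\ell\rho/4$ exists there with probability at most $Ce^{-c\ell^d}$.

Sum these bounds over dyadic $\ell\ge\ell_0$. For large $\ell_0$, with probability close to $1$, all simplices of the walk whose ball meets $S$ belong to one $\ell_0$-piece at $s$. The size of this piece is bounded in probability, again by Lemma 9. $\square$

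### 5.3 Progress under the outflow measure

Let $r(\sigma)$ be the distance in $M$ from $t$ to the point represented by $c(\sigma)$. For the proportional walk started at $\sigma$, define
$$\phi_k(\sigma)=\mathbb E\left[\,\Big|\frac{r(\sigma_0)-r(\sigma_k)}\rho-\frac k{\kappa_d}\Big|\ \Bigg|\ X_n,\ \sigma_0=\sigma\right].$$

**Lemma 13.** *For every fixed $k$,*
$$\limsup_{n\to\infty}\ \rho\;\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_{\sigma:\ \delta\le h(\sigma)\le|s|+1}\operatorname{Out}(\sigma)\,\phi_k(\sigma)\Big]\le C(\delta)\,e_k .$$

**Proof.** Cover the annulus $\{\delta\le|x|\le|s|+2\}$ by $O(\rho^{-d})$ cubes of side $\rho$. Let $\Sigma_Q$ be the part of the sum with $c(\sigma)\in Q$, multiplied by $\rho^{1-d}\mathbf 1_{\mathcal G}$. By compactness, it suffices to show that $\limsup\mathbb E\,\Sigma_{Q_n}\le C(\delta)e_k$ whenever the centers $x_n$ of the cubes $Q_n$ converge to a point $x$.

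Rescale by $y\mapsto f(x_n)(y-x_n)/\rho$. The intensity of the image process converges locally uniformly to $1/\omega_d$. We can therefore couple it with $Y$ so that the two agree on any fixed ball with probability tending to $1$.

Put $u=-x/|x|$. The determinant in $\Phi(F)$ is $(d-1)!\,|F|$ times the distance from $0$ to the hyperplane of $F$. For each facet of the triangulation of $Y$, it follows that
$$\rho^{1-d}\Phi(F)\longrightarrow\gamma(x)\,w(F),\qquad \gamma(x)=(d-1)!\,|x|\,f(x)^{1-d}g(x)^{-d}.$$
The facets with $\beta_i<0$ are eventually the exit facets for $u$. So the transition probabilities converge to those of Section 3. In addition, $(r(\sigma)-r(\sigma'))/\rho$ converges to $\langle c(\sigma')-c(\sigma),u\rangle$, computed in the rescaled coordinates.

If we drop the restriction on $h$, which only increases $\Sigma_{Q_n}$, this variable therefore converges in law. By the definition of $\mathbb Q$, the limit has mean $\gamma(x)f(x)^d\kappa_de_k\le C(\delta)e_k$.

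To check uniform integrability, let $z\ge d$ be the least integer such that every empty ball meeting $B(x_n,z\rho)$ has radius at most $z\rho/(4k+4)$. On $\mathcal G$, the tail of $z$ is at most $C(k)\exp(-c(k)z^d)$. Every $k$-step walk from a simplex with center in $Q_n$ stays in $B(x_n,2z\rho)$. So $\Sigma_{Q_n}$ is bounded by a fixed polynomial in $z$ and in the number of points in this ball. It is thus bounded in $L^2$. $\square$

### 5.4 Wrap-up

**Proof of Theorem 1.** Fix $\varepsilon>0$ and take $K$ from Lemma 12. Let $\mathcal A$ be the event that $\mathcal G$ holds and $(\sigma_0,\dots,\sigma_{J-1})$ is admissible. On $\mathcal A$, every initial part of this sequence is admissible too. For fixed $k$ and large $n$, the walk makes at least $k$ further steps after $J$, since its steps have length $O(\sqrt\rho)$.

The Markov property at time $j$ and Lemmas 11 and 13 give
$$\limsup_{n\to\infty}\ \mathbb E\Big[\mathbf 1_{\mathcal A}\sum_{j<J}\Big|r(\sigma_j)-r(\sigma_{j+k})-\frac{k\rho}{\kappa_d}\Big|\Big]\le C(\delta,K)\,e_k . \tag{4}$$
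On $\mathcal G$, the sum of the differences telescopes:
$$\frac1k\sum_{j<J}\big(r(\sigma_j)-r(\sigma_{j+k})\big)=\frac1k\sum_{i<k}\big(r(\sigma_i)-r(\sigma_{J+i})\big)=\operatorname{dist}(s,t)+O(\delta)+o(1).$$
The constant in $O(\delta)$ is absolute. Dividing (4) by $k$, we obtain
$$\limsup_{n\to\infty}\ \mathbb E\Big[\mathbf 1_{\mathcal A}\Big|\frac{\rho J}{\kappa_d}-\operatorname{dist}(s,t)\Big|\Big]\le C(\delta,K)\frac{e_k}k+C\delta .$$
The left side does not depend on $k$, and $e_k/k\to0$ by Proposition 7. So the left side is at most $C\delta$.

The part of the walk after $\sigma_J$ is a $(\delta/\rho)$-piece at $t$. By Lemma 9, outside an event of vanishing probability, its number of steps is bounded by a variable of $L^2$ norm $C\delta/\rho$.

Letting $\varepsilon\to0$ and then $\delta\to0$ shows that $\rho\operatorname{Card}(PW)\to\kappa_d\operatorname{dist}(s,t)$ in probability. Theorem 3 upgrades this to convergence in $L^1$. The statements on $\kappa_d$ are Proposition 6. $\square$

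Corollary 2 follows by substituting $n=m/|\mathbb S^d|$.

## 6 Lower Bound on the Shortest Walk

The lower bound of [3] comes from the need to replace all vertices of the simplex over a distance of order $\rho$. We show that half of them must already be replaced over a distance of order $\rho\sqrt{(\log d)/d}$, because the intersection of two balls at that distance has very small volume. As in [5], a count of coarse paths turns this local fact into a bound for all walks.

In this section we work directly in $M$, take $\rho$ as the unit of length, and assume that $d$ is large. All constants are absolute.

### 6.1 Good points

Let $V(r)$ be the mean number of points in a ball of radius $r$, so that $V(1)=1$. The hypothesis of Theorem 4 implies $\rho\le\pi\cdot10^{-4}$ on the sphere. The following facts then hold in both geometries for radii up to $110$.

- The derivative of $\log V$ with respect to $\log r$ lies in $[0.99d,d]$. On the sphere this follows from the volume element $\sin^{d-1}$.
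- If $r\le2$ and $\operatorname{dist}(y,y')\ge a$, then $B(y,r)\cap B(y',r)$ is empty or lies in a ball of squared radius $r^2-0.99a^2/4$. This is the median formula, with its spherical version on $\mathbb S^d$.

Define $r_0$ by $V(r_0)=d^2$, and put $\Lambda=20\sqrt{(\log d)/d}$. Note that $r_0\to1$ as $d\to\infty$. Call a point $z\in M$ *good* if:

1. no empty ball of radius $r_0$ has its center within distance $10$ of $z$;
2. for all $y,y'$ within distance $10$ of $z$ with $\operatorname{dist}(y,y')\ge\Lambda$, the closed balls $B(y,r_0)$ and $B(y',r_0)$ share fewer than $d/2$ points of $X_n$.

This event depends only on the points within distance $12$ of $z$.

**Lemma 14.** *A given point is bad with probability at most $d^{-10d}$.*

**Proof.** By volume comparison, $B(z,10)$ has a $(1/d)$-net with at most $(30d)^d$ points.

If condition 1 fails, some ball of radius $r_0-1/d$ centered in the net is empty. Such a ball contains on average at least $d^2(1-1/d)^d\ge d^2/4$ points. So condition 1 fails with probability at most $(30d)^de^{-d^2/4}$.

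If condition 2 fails, there are two net points at distance at least $0.9\Lambda$ whose balls of radius $r_1=r_0+1/d$ share at least $d/2$ points. We have $V(r_1)\le ed^2$ and $r_1^2\le1.1$. The mean number of points in the intersection is therefore at most
$$ed^2\Big(1-\frac{0.2\Lambda^2}{1.1}\Big)^{0.99d/2}\le ed^2\exp(-0.09\,d\Lambda^2)\le d^{-33}.$$
A Poisson variable with this mean is at least $d/2$ with probability at most $d^{-33d/2}$. So condition 2 fails with probability at most $(30d)^{2d}d^{-33d/2}$. $\square$

Given a walk, join the circumcenters of consecutive simplices by the corresponding Voronoi edges. This gives a curve $\Gamma$. Each point of an edge is the center of an empty ball whose boundary contains the $d$ vertices of the crossed facet.

**Lemma 15.** *Let $y\in\Gamma$ lie within distance $1$ of a good point. Follow $\Gamma$ from $y$ until it first reaches distance $5$ from $y$. This arc contains at least $2d/\Lambda$ circumcenters of the walk.*

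**Proof.** By condition 1, the empty balls centered on the arc have radius less than $r_0$. The facets of two consecutive edges share at least $d-1$ vertices. So if two points of the arc lie on edges whose indices differ by at most $d/2$, their empty balls have at least $d/2$ common boundary points. By condition 2, these two points are less than $\Lambda$ apart.

Mark the first points of the arc at distances $0,\Lambda,2\Lambda,\dots$ from $y$. Consecutive marks are at least $\Lambda$ apart, so more than $d/2$ circumcenters lie between them. There are $\lfloor5/\Lambda\rfloor\ge4/\Lambda$ such intervals. $\square$

### 6.2 Wrap-up

**Proof of Theorem 4.** Let $D=\operatorname{dist}(s,t)\ge10^4$ and $k=\lfloor D/200\rfloor\ge D/250$. Fix a maximal $1$-separated set $\mathcal N\subset M$. A ball of radius $102$ contains at most $206^d$ points of $\mathcal N$.

Consider the sequences $z_0,\dots,z_{k-1}$ in $\mathcal N$ such that $z_0$ is within $3$ of $s$, consecutive terms are within $102$, and all terms are at least $98$ apart. There are at most $206^{dk}$ of them. In each one, the events that the terms are good are independent. By Lemma 14, the probability that some sequence has at least $k/2$ bad terms is at most
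$$206^{dk}\,2^k\,d^{-5dk}\le d^{-2d}.$$
So with probability at least $1-d^{-d}$, there is no such sequence and both $s$ and $t$ are good. We work on this event.

Take any walk from $s$ to $t$. By condition 1 at $s$ and $t$, its curve $\Gamma$ starts within $2$ of $s$ and ends within $2$ of $t$. Let $y_0$ be the starting point of $\Gamma$, and let $y_{i+1}$ be the last point of $\Gamma$ at distance $100$ from $y_i$. For $i<k$, the end of $\Gamma$ is more than $100$ away from $y_i$. Hence $y_{i+1}$ exists, and $\Gamma$ stays outside $B(y_i,100)$ after it.

The points $y_0,\dots,y_{k-1}$ are thus at least $100$ apart. Choosing $z_i\in\mathcal N$ within $1$ of $y_i$ gives one of the sequences above, so at least $k/2$ of the $z_i$ are good. The arcs of Lemma 15 that start at the corresponding $y_i$ are disjoint, and each contains at least $2d/\Lambda$ circumcenters. Therefore
$$\operatorname{Card}(W)\ge\frac{kd}{\Lambda}\ge\frac{D\,d^{3/2}}{5000\sqrt{\log d}} .\qquad\square$$

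**Proof of Corollary 5.** We return to the original unit of length and take $s,t$ orthogonal. By volume comparison, $m\le(\pi/\rho)^d$, so $\operatorname{dist}(s,t)/\rho\ge m^{1/d}/2$. For $m\ge C^d$, Theorem 4 applies. Moreover, $X_n$ lies in no hemisphere with probability tending to one. In that case $P_n$ is bounded, and its edge paths are exactly the walks. $\square$

## 7 Conclusion

A walk does not need to remember the segment $[s,t]$ in order to match the straight walk. Choosing facets in proportion to their reduced costs gives the same constant in every dimension, and this constant is within a factor $O(\sqrt{d\log d})$ of the best possible.

Three questions remain open. First, the cost of the shortest walk lies between $d^{3/2}/\sqrt{\log d}$ and $d^2$, and we do not know its exponent. Second, Theorem 1 is a limit for fixed $d$. Its proof uses the ergodic theorem and gives no rate, so it says nothing about polytopes with polynomially many constraints. Third, Theorem 3 covers Dantzig's rule and the uniform random-edge rule, but its constant is not shown to be polynomial in $d$. These rules do not follow the flow $\Phi$, so Lemma 11 does not apply to them.
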